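\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathbb{R}^n_+}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\title{Free boundary Navier--Stokes flows by a time-independent lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

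\begin{document}

\begin{abstract}
A short proof is given of the theorem of Danchin, Hieber, Mucha and Tolksdorf on global existence and uniqueness for the free boundary Navier--Stokes equations without surface tension. The fluid initially fills the half-space, with a velocity that is small in $\dot B^{n/p-1}_{p,1}$. The divergence and the boundary stress created by Lagrangian coordinates are removed by an explicit operator that acts at each fixed time and consists of an inverse Laplacian and a second difference. As a result, neither Besov spaces on the boundary nor fractional time derivatives are needed. Maximal $L_1$-regularity for the Stokes system is derived directly from the classical $L_p$ resolvent estimate. The proof applies for $n\ge3$ and $n/2<p<n$, which includes the original range $n-1<p<n$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short route to the global existence theorem of Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} for viscous free surface flows of infinite depth.

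Since the work of Solonnikov \cite{Sol} and Beale \cite{Beale}, such problems have commonly been transferred to a fixed domain by Lagrangian coordinates. The transformation remains invertible for all times if the velocity gradient is small in $L_1(\R_+;L_\infty)$. In the half-space the Stokes semigroup has no exponential decay. For data in a scaling invariant space, one therefore seeks this bound through maximal regularity with time exponent $1$. The transformed velocity has nonzero divergence and nonzero boundary stress, and the time regularity of these terms accounts for much of the length of the known proofs.

In \cite{DHMT}, a homogeneous version of the theory of Da Prato and Grisvard \cite{DPG} is developed. The boundary stress is then removed by solving auxiliary parabolic problems, on the boundary and in the half-space, and the time derivative of the boundary pressure is followed through two nested iterations. Ogawa and Shimizu \cite{OS} treated $n\le p<2n-1$ by a space-time Littlewood--Paley analysis of the boundary potentials. Shibata and Watanabe \cite{SW} reached $n\ge2$ and $n-1<p<2n$. They estimate the inverse Laplace transform of the solution of the resolvent problem with boundary data, and require half a time derivative of these data. For other classes of initial velocities, time-weighted estimates can be used instead; see \cite{MPS} and its references.

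We write $(Du)_{ij}=\partial_ju_i$ and $\T(u,P)=Du+Du^\top-P\Id$. Solenoidal means divergence free, with no boundary condition. Our linear result is \cite[Theorem 1.1]{DHMT}, here with a force that need not be solenoidal.

\begin{theorem}\label{thm:stokes}
Let $n\ge2$, $1<p<\infty$, $0<s<1$ with $s\le n/p$, and $0<T\le\infty$. Let $f\in L_1(0,T;\dot B^s_{p,1}(\HS))$, and let $u_0\in\dot B^s_{p,1}(\HS)$ be solenoidal. Then the system
\begin{equation}\label{eq:stokes}
\left\{\begin{aligned}
\partial_tu-\dv\T(u,P)&=f,\quad \dv u=0&&\text{in }(0,T)\times\HS,\\
\T(u,P)e_n&=0&&\text{on }(0,T)\times\partial\HS,\\
u|_{t=0}&=u_0&&\text{in }\HS
\end{aligned}\right.
\end{equation}
has exactly one solution with $u\in C_b([0,T);\dot B^s_{p,1}(\HS))$ and $\partial_tu,\nabla^2u,\nabla P\in L_1(0,T;\dot B^s_{p,1}(\HS))$. With $C=C(n,p,s)$, it satisfies
\[
\|u\|_{L_\infty(\dot B^s_{p,1})}+\|\partial_tu,\nabla^2u,\nabla P\|_{L_1(\dot B^s_{p,1})}
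\le C\bigl(\|u_0\|_{\dot B^s_{p,1}}+\|f\|_{L_1(\dot B^s_{p,1})}\bigr).
\]
\end{theorem}

The free boundary problem asks for a velocity $v$, a pressure $Q$ and domains $\Omega_t$ such that
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\partial_tv+v\cdot\nabla v-\dv\T(v,Q)&=0,\quad\dv v=0&&\text{in }\Omega_t,\\
\T(v,Q)\bar n&=0,\quad v\cdot\bar n=-\partial_t\eta/|\nabla\eta|&&\text{on }\partial\Omega_t,\\
v|_{t=0}&=v_0,\quad\Omega_0=\HS.
\end{aligned}\right.
\end{equation}
Here $\partial\Omega_t=\{\eta(t,\cdot)=0\}$, and $\bar n=\nabla\eta/|\nabla\eta|$ is the outer normal. We use the solution class of \cite[Definition 1.2]{DHMT}.

\begin{definition}\label{def:sol}
A triple $(v,Q,\Omega_t)$ satisfying \eqref{eq:NS} almost everywhere is a \emph{global solution} if
\begin{equation}\label{eq:class}
\sup_{t\ge0}\|v\|_{\dot B^{n/p-1}_{p,1}(\Omega_t)}
+\int_0^\infty\Bigl(\|\partial_tv,\nabla^2v,\nabla Q\|_{\dot B^{n/p-1}_{p,1}(\Omega_t)}+\|\nabla v\|_{\dot B^{n/p}_{p,1}(\Omega_t)}\Bigr)dt<\infty
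\end{equation}
and $\Omega_t=X(t,\HS)$, where the flow $X(t,y)=y+\int_0^tv(r,X(r,y))\,dr$ satisfies
\[
DX-\Id\in C\bigl([0,\infty);\dot B^{n/p}_{p,1}(\HS)\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $n/2<p<n$. There is $c=c(n,p)>0$ such that, for every solenoidal $v_0\in\dot B^{n/p-1}_{p,1}(\HS)$ of norm at most $c$, problem \eqref{eq:NS} has exactly one global solution.
\end{theorem}

For $n-1<p<n$ this is \cite[Theorem 1.3]{DHMT}. Uniqueness holds in the whole class of Definition~\ref{def:sol}, without smallness of the competing solution. The exponents $n/2<p\le n-1$, which include the space $\dot B^{1/2}_{2,1}(\R^3_+)$, are not covered by the statements of \cite{DHMT,OS,SW} and require no extra work. We do not treat $n=2$ or $p\ge n$ in Theorem~\ref{thm:main}, nor the pressureless gas model of \cite{DHMT}.

The main idea is to remove the boundary stress without solving any evolution equation. Given $K$ on $\R^n$, put $\Phi=\Delta^{-1}K$ and
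\begin{equation}\label{eq:psi}
\psi(x)=2\sum_{k=1}^n\Bigl(\Phi\bigl(x+\tfrac12x_ne_k\bigr)+\Phi\bigl(x-\tfrac12x_ne_k\bigr)-2\Phi(x)\Bigr).
\end{equation}
This is the discrete Laplacian of $\Phi$ with mesh $x_n/2$, multiplied by $x_n^2/2$. Hence $\psi=0$ and $\partial_n^2\psi=K$ on $\{x_n=0\}$ when $\Phi\in C^2$. The formula involves only a Fourier multiplier and linear changes of variables, so it gains two derivatives even at regularities where $K$ has no trace. It can therefore be applied to $\partial_tK$ as well as to $K$. Used as a stream function, $\psi$ reduces the nonlinear problem to Theorem~\ref{thm:stokes} and one contraction argument. Theorem~\ref{thm:stokes} itself follows by integrating a pointwise-in-time semigroup bound for data in $W^1_p$.

Several ingredients come from earlier work. Stream functions for the tangential stress, tangential difference quotients for the Stokes operator, and the measurement of the time derivative of extended boundary data in $L_1(\dot B^{s-1}_{p,1})$ all appear in \cite{DHMT}. The form of the Lagrangian boundary condition whose nonlinear part is free of the pressure is taken from \cite{Shi,SW}. The passage from an integrable semigroup bound to maximal $L_1$-regularity is the mechanism of \cite{DPG} and of Kalton and Portal \cite{KP}. The reflections are those of Hestenes \cite{Hes} and, for vector fields, those used in \cite{DM}. We have not seen \eqref{eq:psi} used before. The only result on the Stokes system that we quote is the $L_p$ resolvent estimate of Shibata and Shimizu \cite{SS} with zero boundary data, which is also the starting point of \cite{DHMT}.

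Section~\ref{sec:spaces} introduces the function spaces. Theorem~\ref{thm:stokes} is proved in Section~\ref{sec:stokes} and Theorem~\ref{thm:main} in Section~\ref{sec:free}. The Appendix recalls the proof of a standard product estimate.

\section{The functional setting and an interpolation lemma}\label{sec:spaces}

Let $n,p,s$ be as in Theorem~\ref{thm:stokes}. Implicit constants depend only on these numbers, and never on $T$. We write $x=(x',x_n)$, mark tangential components and derivatives by a prime, and use the same symbol for spaces of scalar and vector functions.

Let $\dot\Delta_j$ and $\dot S_j$ be the Littlewood--Paley operators of \cite[Chapter 2]{BCD}. Let $\mathcal S'_h$ consist of the tempered distributions with $\|\dot S_jf\|_\infty\to0$ as $j\to-\infty$. It contains $L_r$ for $r<\infty$, and the space $C_0$ of continuous functions vanishing at infinity. For $\sigma\le n/p$, set
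\[
B^\sigma=\dot B^\sigma_{p,1}(\R^n)=\Bigl\{f\in\mathcal S'_h:\ \|f\|_{B^\sigma}:=\sum_j2^{j\sigma}\|\dot\Delta_jf\|_p<\infty\Bigr\}.
\]
We denote by $B^\sigma(\Omega)$ the space of restrictions to $\Omega$ with the quotient norm, and put $B^\sigma_+=B^\sigma(\HS)$. These are Banach spaces. We use the following standard consequences of the Bernstein inequalities \cite[Chapter 2]{BCD}, in which all regularity indices are at most $n/p$.
\begin{itemize}
\item A Fourier multiplier that is smooth off the origin and homogeneous of degree $m$ maps $B^\sigma$ to $B^{\sigma-m}$. Invertible linear changes of variables are bounded on $B^\sigma$.
\item If $f\in\mathcal S'_h$, then $\|f\|_{B^\sigma}\approx\|\nabla f\|_{B^{\sigma-1}}$.
\item $B^s\hookrightarrow L_{p^*}$ with $1/p^*=1/p-s/n$, and $B^{n/p}\hookrightarrow C_0$.
\end{itemize}
For $g\in W^1_p$, define
\[
[g]:=\|g\|_p^{1-s}\,\|\nabla g\|_p^s.
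\]

\begin{lemma}\label{lem:atoms}
Let $\Omega$ be $\R^n$ or $\HS$. Then $\|g\|_{B^s(\Omega)}\lesssim[g]$ for $g\in W^1_p(\Omega)$. Conversely, every $f\in B^s(\Omega)$ can be written as $f=\sum_jg_j$ with $g_j\in W^1_p(\Omega)$ and $\sum_j[g_j]\lesssim\|f\|_{B^s(\Omega)}$.
\end{lemma}

\begin{proof}
On $\R^n$, sum the bound $\|\dot\Delta_jg\|_p\lesssim\min(\|g\|_p,2^{-j}\|\nabla g\|_p)$ for the first claim, and take $g_j=\dot\Delta_jf$ for the second. On $\HS$, use even reflection for the first claim and restriction for the second.
\end{proof}

Consequently, a linear operator $R$ that is bounded on $L_{p^*}$ is bounded on $B^s$ as soon as
\begin{equation}\label{eq:interp}
\|Rg\|_p\lesssim\|g\|_p\quad\text{and}\quad\|\nabla Rg\|_p\lesssim\|\nabla g\|_p\qquad(g\in W^1_p).
\end{equation}
Applying $\|g(\cdot+h)-g\|_p\le2|h|^s[g]$ to each $g_j$ also gives
\begin{equation}\label{eq:diff}
\|f(\cdot+h)-f\|_{L_p(\HS)}\lesssim|h|^s\|f\|_{B^s_+}\qquad\text{if }h_n=0.
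\end{equation}

Let $J_p$ be the space of solenoidal fields in $L_p(\HS)$. Pressures and potentials are always taken in $W^1_{p,\loc}(\overline{\HS})$ with respect to the space variable.

\begin{lemma}\label{lem:helm}
\begin{enumerate}
\item[(i)] Every $g\in L_p(\HS)$ splits uniquely as $g=g_\circ+\nabla q$ with $g_\circ\in J_p$ and $q|_{\partial\HS}=0$. One has $\|\nabla q\|_p\lesssim\|g\|_p$, and $\|\nabla^2q\|_p\lesssim\|\nabla g\|_p$ if $g\in W^1_p$.
\item[(ii)] Every vector field $f\in B^s_+$ can be written as $f=\sum_jf_j+\nabla q$, where $f_j\in J_p\cap W^1_p$, $q|_{\partial\HS}=0$, and $\sum_j[f_j]+\|\nabla q\|_{B^s_+}\lesssim\|f\|_{B^s_+}$. If $f$ is solenoidal, then $q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A harmonic function $q$ with zero trace extends by odd reflection to a harmonic function on $\R^n$. It therefore vanishes if its gradient lies in some $L_r$ with $r<\infty$, or tends to zero at infinity. This proves uniqueness in (i) and the last claim in (ii).

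Extend $g'$ oddly and $g_n$ evenly to obtain $\tilde g$, and set $\nabla q=\nabla\Delta^{-1}\dv\tilde g$. By symmetry, $q$ can be chosen odd in $x_n$. If $g\in W^1_p$, then $\dv\tilde g$ is the odd extension of $\dv g$, since the only component differentiated in $x_n$ is even. Both bounds in (i) now follow from the $L_p$-boundedness of $\nabla^2\Delta^{-1}$. For (ii), apply (i) to each $g_j$ of Lemma~\ref{lem:atoms} and sum. The potentials $q_j=\int_0^{x_n}\partial_nq_j$ are summable in $W^1_{p,\loc}(\overline{\HS})$, so their sum has zero trace.
\end{proof}

\section{The Stokes operator with the free boundary condition}\label{sec:stokes}

Write $\tau(u)=\partial_nu'+\nabla'u_n$, so that
\[
\T(u,P)e_n=\bigl(\tau(u),\,2\partial_nu_n-P\bigr).
\]
For $\psi$ with $n-1$ components, put $\cC\psi=(\partial_n\psi,-\dv'\psi)$. Then $\tau(\cC\psi)=\partial_n^2\psi-\nabla'\dv'\psi$, and hence
\begin{equation}\label{eq:stream}
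\dv\cC\psi=0,\qquad \tau(\cC\psi)=\partial_n^2\psi\ \text{ on }\partial\HS\quad\text{if }\psi|_{\partial\HS}=0.
\end{equation}

\subsection{Estimates for the semigroup}
Let $\dom(\cA)=\{u\in J_p\cap W^2_p:\tau(u)=0\text{ on }\partial\HS\}$. For $u\in\dom(\cA)$, apply Lemma~\ref{lem:helm}(i) to $-\Delta u+2\nabla\partial_nu_n$. This gives a unique pressure $P$ such that
\[
\cA u:=-\Delta u+\nabla P\in J_p\quad\text{and}\quad\T(u,P)e_n=0\ \text{ on }\partial\HS.
\]
It also gives $\|\cA u\|_p\lesssim\|\nabla^2u\|_p$. The following classical result is stated for complex-valued fields.

\begin{theorem}[{Shibata--Shimizu \cite[Theorem 1.1]{SS}}]\label{thm:SS}
Let $n\ge2$, $1<p<\infty$ and $0<\phi<\pi$. For $\lambda\ne0$ with $|\arg\lambda|<\phi$, the map $\lambda+\cA:\dom(\cA)\to J_p$ is bijective, and
\begin{equation}\label{eq:res}
|\lambda|\,\|u\|_p+|\lambda|^{1/2}\|\nabla u\|_p+\|\nabla^2u\|_p\le C(n,p,\phi)\,\|(\lambda+\cA)u\|_p.
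\end{equation}
\end{theorem}

Since $J_p$ is reflexive, $\cA$ is densely defined, and $-\cA$ generates a bounded analytic semigroup. In particular, $e^{-t\cA}$ and $t\cA e^{-t\cA}$ are uniformly bounded on $J_p$. Letting $\lambda\downarrow0$ in \eqref{eq:res} yields
\begin{equation}\label{eq:ell}
\|\nabla^2u,\nabla P\|_p\lesssim\|\cA u\|_p\qquad(u\in\dom(\cA)).
\end{equation}

\begin{proposition}\label{prop:atom}
Let $f\in J_p\cap W^1_p$, let $u(t)=e^{-t\cA}f$, and let $P(t)$ be the associated pressure. Then
\[
\int_0^\infty\|\partial_tu,\nabla^2u,\nabla P\|_{B^s_+}\,dt\lesssim[f].
\]
\end{proposition}

\begin{proof}
Put $\kappa(t)=\min(\|f\|_p,\,t^{1/2}\|\nabla f\|_p)$.

\emph{Step 1: $\|\cA u(t)\|_p\lesssim t^{-1}\kappa(t)$.}
The bound by $t^{-1}\|f\|_p$ is analyticity. For the other bound, we approximate $f$ by an element of $\dom(\cA)$ at the scale $\eps=t^{1/2}$. Fix $\omega\in C_c^\infty(\HS)$ with integral $1$, and $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. Define on $\HS$
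\[
f_\eps(x)=\int\omega(z)f(x+\eps z)\,dz,\qquad
\psi=\tfrac12x_n^2\,\chi(x_n/\eps)\,\tau(f_\eps),\qquad g=f_\eps-\cC\psi.
\]
The field $f_\eps$ is solenoidal, so \eqref{eq:stream} shows that $g\in\dom(\cA)$. We have $\|f-f_\eps\|_p\lesssim\eps\|\nabla f\|_p$ and, for $0\le k\le3$,
\[
\|\nabla^{k+1}f_\eps\|_p\lesssim\eps^{-k}\|\nabla f\|_p,\qquad\|\nabla^k\psi\|_p\lesssim\eps^{2-k}\|\nabla f\|_p.
\]
Hence $\|f-g\|_p\lesssim\eps\|\nabla f\|_p$ and $\|\cA g\|_p\lesssim\|\nabla^2g\|_p\lesssim\eps^{-1}\|\nabla f\|_p$. It follows that
\[
\|\cA u(t)\|_p\le\|\cA e^{-t\cA}(f-g)\|_p+\|e^{-t\cA}\cA g\|_p\lesssim t^{-1/2}\|\nabla f\|_p.
\]

\emph{Step 2: one more derivative.}
Apply \eqref{eq:res} to $\cA u(t)$ with $\lambda=1/t$. Analyticity and Step 1 give
\[
\|\nabla\cA u(t)\|_p\lesssim t^{-1/2}\|\cA u(t)\|_p+t^{1/2}\|\cA^2u(t)\|_p
\lesssim t^{-1/2}\|\cA u(t/2)\|_p\lesssim t^{-3/2}\kappa(t).
\]
Tangential translations commute with $\cA$. Thus \eqref{eq:ell}, applied to tangential difference quotients, bounds $\nabla'\nabla^2u$ and $\nabla'\nabla P$ in $L_p$ by $\|\nabla\cA u\|_p$. Since $\nabla P=\cA u+\Delta u$ is solenoidal, the remaining derivatives are
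\[
\partial_n^2P=-\Delta'P,\qquad\partial_n^3u=\partial_n(\nabla P-\cA u-\Delta'u),
\]
and they obey the same bound.

\emph{Step 3: integration in time.}
For $Z=(\partial_tu,\nabla^2u,\nabla P)$, we have shown that $\|Z\|_p\lesssim t^{-1}\kappa(t)$ and $\|\nabla Z\|_p\lesssim t^{-3/2}\kappa(t)$. By Lemma~\ref{lem:atoms},
\[
\int_0^\infty\|Z\|_{B^s_+}\,dt\lesssim\int_0^\infty t^{-1-s/2}\kappa(t)\,dt=\frac{2}{s(1-s)}\,[f].\qedhere
\]
\end{proof}

\subsection{Maximal regularity}
Let $\E_T$ be the Banach space of pairs of vector fields $z=(u,\Pi)$ with $u\in C([0,T);B^s_+)$ and finite norm
\[
\|z\|_{\E_T}=\|u(0)\|_{B^s_+}+\|\partial_tu,\nabla^2u,\Pi\|_{L_1(0,T;B^s_+)}.
\]
This norm also controls $\sup_t\|u(t)\|_{B^s_+}$.

\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
We note first that solutions can be summed. If $(u,\nabla P)$ converges in $\E_T$, then $u$ converges in $L_{1,\loc}(W^2_{p,\loc}(\overline{\HS}))$. Moreover, $P-2\partial_nu_n$ has zero trace and is recovered by integrating its $x_n$-derivative from the boundary. So $P$ converges in $L_{1,\loc}(W^1_{p,\loc}(\overline{\HS}))$, and the boundary condition passes to the limit.

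\emph{Existence.}
We may take $T=\infty$, after extending $f$ by zero. If $f=0$, write $u_0=\sum_jf_j$ by Lemma~\ref{lem:helm}(ii). By Proposition~\ref{prop:atom}, the series $u=\sum_je^{-t\cA}f_j$, together with the series of pressure gradients, converges absolutely in $\E_\infty$ and has norm $\lesssim\|u_0\|_{B^s_+}$.

Next let $u_0=0$ and $f(t)=\theta(t)g$, with $\theta\in L_1(\R_+)$ and $g\in B^s_+$. Split $g=g_\circ+\nabla q$ by Lemma~\ref{lem:helm}(ii), and let $(w,\pi)$ be the solution just constructed with initial value $g_\circ$. With $*$ denoting convolution on $\R_+$, set
\[
u=\theta*w,\qquad P=\theta*\pi+\theta q.
\]
Since $\partial_tu=\theta g_\circ+\theta*\partial_tw$, this is a solution, and its norm is $\lesssim\|\theta\|_{L_1}\|g\|_{B^s_+}$. By density of simple functions, every $f\in L_1(\R_+;B^s_+)$ is a series $\sum_k\theta_kg_k$ with $\sum_k\|\theta_k\|_{L_1}\|g_k\|_{B^s_+}\le2\|f\|_{L_1(B^s_+)}$. Summation gives existence and the estimate.

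\emph{Uniqueness.}
Let $(u,P)$ be a solution with zero data, and put $w=u(t,\cdot+h)-u$ with $h_n=0$. By \eqref{eq:diff}, $w\in C([0,T);L_p)$, while $\partial_tw$, $\nabla^2w$ and the corresponding pressure gradient lie in $L_1(0,T;L_p)$. Hence $w(t)\in\dom(\cA)$ and $\partial_tw+\cA w=0$ for almost every $t$. As $w(0)=0$, differentiating $r\mapsto e^{-(t-r)\cA}w(r)$ shows that $w=0$. Thus $u(t)$ is independent of $x'$. It belongs to $L_{p^*}$ with $p^*<\infty$, or tends to zero at infinity, so it vanishes. Finally $\nabla P=0$, and the boundary condition gives $P=0$.
\end{proof}

\section{The free boundary problem in the half-space}\label{sec:free}

From now on $n\ge3$, $n/2<p<n$ and $s=n/p-1\in(0,1)$. Then $p^*=n$ and
\begin{equation}\label{eq:crit}
B^{s+1}=\{f\in C_0:\nabla f\in B^s\}.
\end{equation}
The conditions $p<n$ and $n>2$ say exactly that $s-1>-\min(n/p,\,n-n/p)$. Lemma~\ref{lem:prod} therefore gives
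\begin{equation}\label{eq:prod}
\|af\|_{B^\sigma}\lesssim\|a\|_{B^{s+1}}\|f\|_{B^\sigma}\qquad\text{for }\sigma\in\{s-1,\,s,\,s+1\}.
\end{equation}

\subsection{Lagrangian formulation}
Let $u=v\circ X$ and $P=Q\circ X$, so that $X(t,y)=y+\int_0^tu(r,y)\,dr$. Set $A=(DX)^{-1}$ and $\Delta_Au=\sum_{i,k,l}A_{ki}\partial_k(A_{li}\partial_lu)$. The normal to $\partial\Omega_t$ is parallel to $A^\top e_n$, and \eqref{eq:NS} becomes
\begin{equation}\label{eq:lag}
\left\{\begin{aligned}
\partial_tu-\Delta_Au+A^\top\nabla P&=0,\quad\tr(Du\,A)=0&&\text{in }(0,T)\times\HS,\\
(Du\,A+A^\top Du^\top-P\Id)A^\top e_n&=0&&\text{on }(0,T)\times\partial\HS,\\
u|_{t=0}&=v_0&&\text{in }\HS.
\end{aligned}\right.
\end{equation}
This change of variables is justified in Section~\ref{sec:euler}.

We shall form all nonlinear terms on $\R^n$. For a function $f$ on $\HS$, let $E_lf=f$ for $x_n>0$, and
\[
E_lf(x)=\sum_{k=1}^3\alpha_k(-k)^lf(x',-kx_n)\quad\text{for }x_n<0,\qquad(\alpha_1,\alpha_2,\alpha_3)=(6,-8,3).
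\]
For $l=0,1,2$ the coefficients sum to $1$. Thus no jump is created, and we have $\nabla'E_l=E_l\nabla'$ and $\partial_nE_l=E_{l+1}\partial_n$. By \eqref{eq:interp}, $E_0$, $E_1$ and $E_2$ map $B^s_+$ to $B^s$. By \eqref{eq:crit}, $E_0$ and $E_1$ also map $B^{s+1}_+$ to $B^{s+1}$. Write $E=E_0$. For $z=(u,\Pi)\in\E_T$, the field $U=Eu$ then satisfies
\begin{equation}\label{eq:U}
\|U\|_{L_\infty(B^s)}+\|\partial_tU,E\Pi\|_{L_1(B^s)}+\|\nabla U\|_{L_1(B^{s+1})}\lesssim\|z\|_{\E_T}.
\end{equation}
The Cauchy--Schwarz inequality for the dyadic sums also gives $U\in L_2(0,T;B^{s+1})$. So $X=y+\int_0^tU\,dr$ is defined on all of $\R^n$, and so is $A$ if $z$ is small. Define $N(z)=(F,G,H)$ by
\begin{equation}\label{eq:N}
\begin{aligned}
F&=(\Delta_A-\Delta)U+(\Id-A^\top)E\Pi,\\
G&=\tr\bigl(DU(\Id-A)\bigr),\\
H&=\bigl(DU+DU^\top-DX^\top(DU\,A+A^\top DU^\top)A^\top\bigr)e_n.
\end{aligned}
\end{equation}
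Multiplying the boundary condition in \eqref{eq:lag} by $DX^\top$ turns its pressure term into $-Pe_n$. Hence \eqref{eq:lag} is equivalent to
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
\partial_tu-\Delta u+\nabla P&=F,\quad\dv u=G&&\text{in }(0,T)\times\HS,\\
\T(u,P)e_n&=H&&\text{on }(0,T)\times\partial\HS,\\
u|_{t=0}&=v_0&&\text{in }\HS,
\end{aligned}\right.
\end{equation}
with $(F,G,H)=N(u,\nabla P)$.

\subsection{Nonlinear estimates}
The divergence and the stress are measured in the same space. Let $\HH_T$ consist of the functions $G\in C([0,T);B^{s-1})$ with $G(0)=0$ and
\[
\|G\|_{\HH_T}=\|\partial_tG\|_{L_1(0,T;B^{s-1})}+\|G\|_{L_1(0,T;B^{s+1})}<\infty.
\]
Set $\F_T=L_1(0,T;B^s)\times\HH_T\times\HH_T$.

\begin{lemma}\label{lem:N}
There is $\rho_0>0$, independent of $T$, such that $N$ maps the ball $\|z\|_{\E_T}\le\rho_0$ into $\F_T$. Moreover $N(0)=0$, and on this ball
\[
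\|N(z_1)-N(z_2)\|_{\F_T}\lesssim\bigl(\|z_1\|_{\E_T}+\|z_2\|_{\E_T}\bigr)\|z_1-z_2\|_{\E_T}.
\]
\end{lemma}

\begin{proof}
Let $\M_T$ be the space of primitives $m(t)=\int_0^t\partial_tm\,dr$ with finite norm $\|m\|_{\M_T}=\|\partial_tm\|_{L_1(0,T;B^{s+1})}$. This norm dominates that of $L_\infty(B^{s+1})$, so by \eqref{eq:prod} the product is continuous on $\M_T$. By \eqref{eq:U}, the map $z\mapsto b:=DX-\Id$ is linear and bounded from $\E_T$ to $\M_T$. Therefore $a:=A-\Id=\sum_{k\ge1}(-b)^k$ is a Lipschitz function of $z$ on a small ball, with values in $\M_T$, and it vanishes at $z=0$.

For $m\in\M_T$, the estimate \eqref{eq:prod} gives
\begin{align*}
\|m\,\nabla U\|_{L_1(B^{s+1})}&\lesssim\|m\|_{L_\infty(B^{s+1})}\|\nabla U\|_{L_1(B^{s+1})},\\
\|\partial_t(m\,\nabla U)\|_{L_1(B^{s-1})}&\lesssim\|\partial_tm\|_{L_1(B^{s+1})}\|U\|_{L_\infty(B^s)}+\|m\|_{L_\infty(B^{s+1})}\|\partial_tU\|_{L_1(B^s)}.
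\end{align*}
Thus
\begin{equation}\label{eq:bil}
\|m\,\nabla U\|_{\HH_T}\lesssim\|m\|_{\M_T}\|z\|_{\E_T},\qquad
\|mf\|_{L_1(B^s)}\lesssim\|m\|_{\M_T}\|f\|_{L_1(B^s)}.
\end{equation}

Insert $DX=\Id+b$ and $A=\Id+a$ in \eqref{eq:N}. The terms containing neither $a$ nor $b$ cancel. The components of $G$ and $H$ become finite sums of terms $m\,\partial_kU_i$, where $m$ is a product of one to three entries of $a$ and $b$. Also,
\[
F=\sum_{i,k}\bigl(a_{ki}\,\partial_k\partial_iU+\partial_i(a_{ki}\,\partial_kU)\bigr)+\sum_{i,k,l}a_{ki}\,\partial_k(a_{li}\,\partial_lU)-a^\top E\Pi.
\]
By \eqref{eq:bil}, every term is a bounded multilinear expression in $z$ and in at least one factor $a$ or $b$. Taking differences one factor at a time proves the lemma.
\end{proof}

\subsection{The nonhomogeneous Stokes system}
The next lemma contains no time variable. It is the key step of the proof.

\begin{lemma}\label{lem:lift}
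There is a linear operator $L$ taking a scalar $G\in B^{s-1}$ and a field $H'\in B^{s-1}$ with $n-1$ components to a vector field $W=L(G,H')$ such that
\[
\dv W=G,\qquad\|W\|_{B^s}\lesssim\|G,H'\|_{B^{s-1}}.
\]
If $G$ and $H'$ also belong to $B^{s+1}$, then
\[
\tau(W)=H'\ \text{ on }\partial\HS,\qquad\|\nabla W\|_{B^{s+1}}\lesssim\|G,H'\|_{B^{s+1}}.
\]
\end{lemma}

\begin{proof}
Set
\[
V=\nabla\Delta^{-1}G,\qquad K=H'-\tau(V),\qquad\Phi=\Delta^{-1}K.
\]
Define $\psi$ by \eqref{eq:psi}, and let $W=V+\cC\psi$. Then $\dv W=G$. The maps $x\mapsto x\pm\frac12x_ne_k$ are linear and invertible, also for $k=n$. So we obtain in turn $V\in B^s$, $K\in B^{s-1}$, $\Phi,\psi\in B^{s+1}$ and $W\in B^s$, with norms $\lesssim\|G,H'\|_{B^{s-1}}$.

Suppose now that $G,H'\in B^{s+1}$. Multipliers of degree zero produce $\nabla V$, $K$ and $\nabla^2\Phi$ from $(G,H')$, and $\nabla^2\psi$ is a combination of components of $\nabla^2\Phi$ composed with the above linear maps. All these functions, and with them $\nabla W$, are thus bounded in $B^{s+1}$ by $\|G,H'\|_{B^{s+1}}$. In particular $\Phi\in C^2$. On $\{x_n=0\}$ we have $\psi=0$ and, by the chain rule,
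\[
\partial_n^2\psi=2\sum_{k=1}^n\Bigl((\partial_n+\tfrac12\partial_k)^2+(\partial_n-\tfrac12\partial_k)^2-2\partial_n^2\Bigr)\Phi=\Delta\Phi=K.
\]
Hence \eqref{eq:stream} gives $\tau(W)=\tau(V)+K=H'$ there.
\end{proof}

\begin{proposition}\label{prop:lin}
For $(F,G,H)\in\F_T$ and solenoidal $v_0\in B^s_+$, system \eqref{eq:lin} has exactly one solution with $(u,\nabla P)\in\E_T$, and
\[
\|(u,\nabla P)\|_{\E_T}\le C_1\bigl(\|v_0\|_{B^s_+}+\|(F,G,H)\|_{\F_T}\bigr),
\]
where $C_1$ does not depend on $T$.
\end{proposition}

\begin{proof}
Put $W(t)=L(G(t),H'(t))$ and $\vartheta=2\partial_nW_n-H_n$. Then $W(0)=0$, $\dv W=G$, and $\T(W,\vartheta)e_n=H$ on $\partial\HS$ for almost every $t$. Since $L$ does not depend on time, $\partial_tW=L(\partial_tG,\partial_tH')$. The two estimates of Lemma~\ref{lem:lift} give
\[
\|\partial_tW,\nabla^2W,\nabla\vartheta\|_{L_1(B^s)}\lesssim\|G,H\|_{\HH_T}.
\]
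Now $(u,P)$ solves \eqref{eq:lin} if and only if $(u-W,P-\vartheta)$ solves \eqref{eq:stokes} with $u_0=v_0$ and $f=F-\partial_tW+\Delta W-\nabla\vartheta$. Theorem~\ref{thm:stokes} concludes the proof.
\end{proof}

\subsection{The fixed point procedure}

\begin{proposition}\label{prop:fix}
For every sufficiently small $\rho>0$, there is $c>0$ with the following property. If $v_0$ is solenoidal and $\|v_0\|_{B^s_+}\le c$, then for every $0<T\le\infty$ system \eqref{eq:lag} has exactly one solution with $\|(u,\nabla P)\|_{\E_T}\le\rho$. Its norm is at most $2C_1\|v_0\|_{B^s_+}\le\rho/2$.
\end{proposition}

\begin{proof}
Let $\Gamma(z)=(u,\nabla P)$ be the solution of \eqref{eq:lin} with $(F,G,H)=N(z)$. By Lemma~\ref{lem:N} and Proposition~\ref{prop:lin}, $\Gamma$ has Lipschitz constant at most $1/2$ on the closed ball of radius $\rho$ in $\E_T$, provided $\rho$ is small, and this holds uniformly in $T$. Also $\|\Gamma(0)\|_{\E_T}\le C_1\|v_0\|_{B^s_+}$. With $c=\rho/(4C_1)$, the map $\Gamma$ sends this ball into itself. It has a unique fixed point there, of norm at most $2C_1\|v_0\|_{B^s_+}$. The fixed points are exactly the solutions of \eqref{eq:lag} in the ball.
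\end{proof}

\subsection{Eulerian coordinates and uniqueness}\label{sec:euler}

\begin{lemma}\label{lem:change}
There is $\delta>0$ such that every $C^1$ map $X:\R^n\to\R^n$ with $\|DX-\Id\|_{B^{s+1}}\le\delta$ is a diffeomorphism and satisfies
\[
\|f\circ X\|_{B^\sigma_+}\approx\|f\|_{B^\sigma(X(\HS))}\qquad\text{for }\sigma\in\{s,\,s+1\}.
\]
\end{lemma}

\begin{proof}
For small $\delta$ we have $\|DX-\Id\|_\infty\le1/2$, so $X$ is a bi-Lipschitz diffeomorphism. The Neumann series gives $\|A-\Id\|_{B^{s+1}}\lesssim\delta$ for $A=(DX)^{-1}$. By \eqref{eq:interp}, composition with $X$ or $X^{-1}$ is bounded on $B^s$. Boundedness on $B^{s+1}$ follows from \eqref{eq:crit}, \eqref{eq:prod} and the identities
\[
D(f\circ X)=(Df\circ X)\,DX,\qquad D(f\circ X^{-1})=(Df\,A)\circ X^{-1}.
\]
It remains to restrict to $\HS$ and $X(\HS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: equivalence of the two formulations.}
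Suppose that $X(t)$ satisfies the hypothesis of Lemma~\ref{lem:change} for $0\le t<T$. Let $\Omega_t=X(t,\HS)$, and assume that $u=v\circ X$, $P=Q\circ X$ and $X=y+\int_0^tu\,dr$ on $\HS$. Assume also that either \eqref{eq:class} holds on $(0,T)$ or $(u,\nabla P)\in\E_T$. The chain rule gives
\[
Dv\circ X=Du\,A,\qquad\nabla Q\circ X=A^\top\nabla P,\qquad(\partial_tv+v\cdot\nabla v)\circ X=\partial_tu.
\]
The last identity is obtained by mollifying $v$, respectively $u$, in space and time. One can pass to the limit locally in $L_1$ because the velocity lies in $L_\infty(L_n)$, its gradient lies in $L_1(L_\infty)$, and the Jacobian is bounded above and below.

By Lemma~\ref{lem:change} and \eqref{eq:prod}, for almost every $t$,
\begin{align*}
\|v\|_{B^s(\Omega_t)}&\approx\|u\|_{B^s_+},&
\|\nabla v\|_{B^{s+1}(\Omega_t)}&\approx\|\nabla u\|_{B^{s+1}_+},\\
\|\nabla Q\|_{B^s(\Omega_t)}&\approx\|\nabla P\|_{B^s_+},&
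\|\partial_tv+v\cdot\nabla v\|_{B^s(\Omega_t)}&\approx\|\partial_tu\|_{B^s_+}.
\end{align*}
Furthermore, $\|v\cdot\nabla v\|_{B^s(\Omega_t)}\lesssim\|v\|_{B^s(\Omega_t)}\|\nabla v\|_{B^{s+1}(\Omega_t)}$, and differentiation maps $B^{s+1}$ to $B^s$ on any domain. Together with \eqref{eq:U}, this shows that \eqref{eq:class} holds on $(0,T)$ if and only if $(u,\nabla P)\in\E_T$.

The function $\eta=-(X^{-1})_n$ defines $\partial\Omega_t$. It satisfies $\nabla\eta\circ X=-A^\top e_n$ and $\partial_t\eta+v\cdot\nabla\eta=0$, so the kinematic condition in \eqref{eq:NS} holds automatically. By the chain rule, the other equations in \eqref{eq:NS} are equivalent to \eqref{eq:lag}.

\emph{Step 2: existence.}
Fix $\rho$ in Proposition~\ref{prop:fix} so small that $\|z\|_{\E_\infty}\le\rho$ implies $\|\nabla U\|_{L_1(B^{s+1})}\le\delta/2$. Let $z=(u,\nabla P)$ be the solution for $T=\infty$, and let $X=y+\int_0^tU\,dr$. Then $DX-\Id$ is continuous in time with values in $B^{s+1}$, and its norm is at most $\delta/2$. By Step 1, $v=u\circ X^{-1}$, $Q=P\circ X^{-1}$ and $\Omega_t=X(t,\HS)$ form a global solution.

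\emph{Step 3: uniqueness.}
Take any global solution with the same initial velocity. Denote its flow by $\bar X$ and its Lagrangian unknowns by $\bar z=(\bar u,\nabla\bar P)$. Extend $\bar X$ to $\R^n$ as $y+E(\bar X-y)$. Since $E_0$ and $E_1$ map $B^{s+1}_+$ to $B^{s+1}$, the matrix $D\bar X-\Id$ is continuous in time with values in $B^{s+1}$.

Let $T^*\ge0$ be the supremum of the times $T$ such that $\bar z=z$ on $(0,T)$, and suppose that $T^*<\infty$. On $[0,T^*]$ we have $\bar X=X$. By continuity, $\|D\bar X-\Id\|_{B^{s+1}}\le\delta$ on $[0,T]$ for some $T>T^*$. By Step 1, $\bar z$ belongs to $\E_T$ and solves \eqref{eq:lag}. As $T\downarrow T^*$, the norm $\|\bar z\|_{\E_T}$ tends to a limit not exceeding $\|z\|_{\E_\infty}\le\rho/2$. So it is at most $\rho$ for $T$ close to $T^*$. Proposition~\ref{prop:fix} then gives $\bar z=z$ on $(0,T)$, a contradiction.

Therefore the velocities, domains and pressure gradients coincide for all times. The stress condition fixes the additive constant in the pressure.
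\end{proof}

\appendix
\section{A product estimate}

The following estimate is well known; see for instance the appendix of \cite{Dan}.

\begin{lemma}\label{lem:prod}
Let $1<p<\infty$, $r=\max(p,\,p/(p-1))$ and $-n/r<\sigma\le n/p$. Then
\[
\|af\|_{B^\sigma}\le C(n,p,\sigma)\,\|a\|_{B^{n/p}}\|f\|_{B^\sigma}.
\]
\end{lemma}

\begin{proof}
Put $a_k=\dot\Delta_ka$ and $f_l=\dot\Delta_lf$. It suffices to prove that
\[
\|a_kf_l\|_{B^\sigma}\lesssim2^{kn/p}\|a_k\|_p\;2^{l\sigma}\|f_l\|_p.
\]
Indeed, $\sum_{k,l}a_kf_l$ then converges absolutely in $B^\sigma$. This series defines the product, and it agrees with the pointwise product when $\sigma>0$.

If $k\le l-3$, the spectrum of $a_kf_l$ lies in an annulus of size $2^l$, and we use $\|a_k\|_\infty\lesssim2^{kn/p}\|a_k\|_p$. If $l\le k-3$, it lies in an annulus of size $2^k$, and we use $\|f_l\|_\infty\lesssim2^{ln/p}\|f_l\|_p$ together with $2^{(l-k)(n/p-\sigma)}\le1$.

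If $|k-l|\le2$, then $\dot\Delta_j(a_kf_l)$ vanishes for $j>k+5$. Since $1/p+1/r\le1$ and $r\ge p$, the Bernstein and H\"older inequalities give
\[
\|\dot\Delta_j(a_kf_l)\|_p\lesssim2^{jn/r}\|a_k\|_r\|f_l\|_p\lesssim2^{(j-k)n/r}\,2^{kn/p}\|a_k\|_p\|f_l\|_p.
\]
Multiply by $2^{j\sigma}$ and sum over $j\le k+5$, using $\sigma+n/r>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{Beale} J. T. Beale, \emph{The initial value problem for the Navier--Stokes equations with a free surface}, Comm. Pure Appl. Math. 34 (1981), 359--392.

\bibitem{DPG} G. Da Prato and P. Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. (9) 54 (1975), 305--387.

\bibitem{Dan} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier 64 (2014), 753--791.

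\bibitem{DHMT} R. Danchin, M. Hieber, P. B. Mucha and P. Tolksdorf, \emph{Free boundary problems via Da Prato--Grisvard theory}, Mem. Amer. Math. Soc. (2025); arXiv:2011.07918. Statement numbers refer to the arXiv version.

\bibitem{DM} R. Danchin and P. B. Mucha, \emph{A critical functional framework for the inhomogeneous Navier--Stokes equations in the half-space}, J. Funct. Anal. 256 (2009), 881--927.

\bibitem{Hes} M. R. Hestenes, \emph{Extension of the range of a differentiable function}, Duke Math. J. 8 (1941), 183--192.

\bibitem{KP} N. J. Kalton and P. Portal, \emph{Remarks on $\ell_1$ and $\ell_\infty$-maximal regularity for power-bounded operators}, J. Aust. Math. Soc. 84 (2008), 345--365.

\bibitem{MPS} P. B. Mucha, T. Piasecki and Y. Shibata, \emph{Free boundary problem for inhomogeneous Navier--Stokes equations}, arXiv:2512.08039.

\bibitem{OS} T. Ogawa and S. Shimizu, \emph{Maximal $L^1$-regularity and free boundary problems for the incompressible Navier--Stokes equations in critical spaces}, J. Math. Soc. Japan 76 (2024), 593--672.

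\bibitem{Shi} Y. Shibata, \emph{$\mathcal R$ boundedness, maximal regularity and free boundary problems for the Navier--Stokes equations}, in: Mathematical Analysis of the Navier--Stokes Equations, Lecture Notes in Math. 2254, Springer, 2020; arXiv:1905.12900.

\bibitem{SS} Y. Shibata and S. Shimizu, \emph{On the maximal $L_p$-$L_q$ regularity of the Stokes problem with first order boundary condition; model problems}, J. Math. Soc. Japan 64 (2012), 561--626.

\bibitem{SW} Y. Shibata and K. Watanabe, \emph{Maximal $L_1$-regularity of the Navier--Stokes equations with free boundary conditions via a generalized semigroup theory}, arXiv:2311.04444.

\bibitem{Sol} V. A. Solonnikov, \emph{Solvability of a problem on the motion of a viscous incompressible fluid bounded by a free surface}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 1388--1424.

\end{thebibliography}

\end{document}
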